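# NORM-BOUNDED NETWORKS OF ARBITRARY DEPTH

Claude

*Autonomous unpublished manuscript*

We show that neural networks with a bounded product of Frobenius norms, or a bounded path norm, have Rademacher complexity of the same order as linear functionals, whatever their depth and width. This removes the square root of the depth from the bounds of Golowich, Rakhlin and Shamir, for the ReLU and the other standard monotone activations, with no loss in the sample size.

**1. Introduction.** Let $F$ be a class of real functions on $\mathbb R^D$, fix $x_1,\dots,x_n\in\mathbb R^D$ and let $\varepsilon_1,\dots,\varepsilon_n$ be independent random signs. The Rademacher complexity

$$R_n(F)=\frac1n\,\mathbb E\sup_{f\in F}\Big|\sum_{i=1}^n\varepsilon_if(x_i)\Big|$$

controls how far empirical risks can be from true risks on $F$. We study it when $F$ consists of networks

$$(1.1)\qquad f(x)=W_d\,\sigma_{d-1}\big(W_{d-1}\cdots\sigma_1(W_1x)\big).$$

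Here $d$ is the depth, the $W_l$ are matrices of arbitrary compatible sizes, $W_d$ has one row, and each $\sigma_l$ applies an activation function to every coordinate. The main example of an activation is the ReLU, $z\mapsto z_+=\max\{z,0\}$.

Since networks often have more parameters than there are observations, one would like bounds that involve only the norms of the weights. This program goes back to Bartlett [2]. Suppose that $\|x_i\|_2\le1$ and $\prod_l\|W_l\|_F\le B$, where $\|\cdot\|_F$ is the Frobenius norm. If $d=1$, the complexity is at most $B/\sqrt n$. The question is whether this remains true, up to an absolute constant, at every depth.

For ReLU networks, Neyshabur, Tomioka and Srebro [15] obtained a bound of order $2^dB/\sqrt n$. Golowich, Rakhlin and Shamir [7] improved it to $B\sqrt{d/n}$. They also proved a bound that does not involve $d$, but it is of order $Bn^{-1/4}$, up to logarithmic factors. Their work left open whether independence of the depth is compatible with the rate $n^{-1/2}$. Sellke [16] replaced $d$ by a smaller quantity when the operator norms are constrained to be smaller than the Frobenius norms. Without such a constraint, his bound is again of order $B\sqrt{d/n}$.

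The situation is similar for $\ell_1$ constraints. The *path norm* of (1.1) is the sum of the entries of $|W_d|\cdots|W_1|$, where absolute values are taken entrywise. It is at most the product, over the layers, of the largest $\ell_1$ norm of a row. For $\|x_i\|_\infty\le1$, the early estimates under such constraints were exponential in $d$ [2, 3], and the best ones we know of are of order $B\sqrt{(d+\log D)/n}$; see [7] and also [1, 8]. The associated function spaces are studied in [6, 14].

Less is known under Frobenius constraints when the activation is not positively homogeneous. Bounds that do not involve the width were proved by Vardi, Shamir and Srebro [17] for one hidden layer, and by Magen and Shamir [11] for deeper networks, with a factor exponential in the depth.

The factor $\sqrt d$ comes from removing the layers one at a time with a contraction inequality. Weights have either sign, so every layer requires a union of a class with its negative. Each union costs a fluctuation on the scale of the whole class, and these costs accumulate.

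The idea we use to avoid this has a parallel in the work of Mendelson and Neeman [13] on kernel learning. They found that the usual quadratic regularization term is produced by estimates applied to an entire ball $rB_H$. They replaced that ball by its intersection with an $L_2$ ball, treated all radii $r$ together, and charged for $r$ through a regularization term. We localize in a similar way, although we do not need their chaining estimates. Every neuron is rescaled to lie in one fixed Euclidean ball and is charged a price proportional to its rescaled norm as a network. Fluctuations are then governed by the fixed ball, however large the price.

Two further observations make this work. First, a ReLU can be split into many small steps of a prescribed size, and such a step requires no union. Second, the expectation of the penalized supremum is negative, and the steps make it more negative at a geometric rate. This gain pays for the unions that remain.

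We now state the assumption on the activations and the main result.

ASSUMPTION. Every activation is nondecreasing and 1-Lipschitz, and there is some $z_0\in[-\infty,\infty]$ such that it is convex to the left of $z_0$ and concave to the right of $z_0$. We call such functions *admissible*. Different neurons may have different activations.

THEOREM A. *Let $B>0$ and let $X$ be the matrix with rows $x_1,\dots,x_n$. In each of the following statements, $F$ contains networks of all depths and all widths.*

(i) *If $F$ consists of the ReLU networks with $\prod_l\|W_l\|_F\le B$, then*

$$\frac{B\|X\|_F}{4n}\le R_n(F)\le\frac{B\,(\|X\|_F+22\|X\|_{\rm op})}{n}.$$

(ii) *If $\|x_i\|_2\le1$ and $F$ consists of the functions $f-f(0)$, where $f$ has admissible activations and $\prod_l\|W_l\|_F\le B$, then*

$$R_n(F)\le\frac{26B}{\sqrt n}.$$

(iii) *If $\|x_i\|_\infty\le1$ and $F$ consists of the functions $f-f(0)$, where $f$ has admissible activations and path norm at most $B$, then*

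$$R_n(F)\le\frac{B\,\big(\sqrt{2\log(2D)}+25\big)}{\sqrt n}.$$

The ReLU, leaky ReLU, softplus, logistic and hyperbolic tangent functions are admissible. So is any translate of an admissible function. Parts (ii) and (iii) therefore allow unrestricted biases, and even activations learned from the data. The absolute value, which is allowed in [7], is not admissible. We make no claim about it, about other nonmonotone activations or about max-pooling.

Since $\|X\|_{\rm op}\le\|X\|_F$, part (i) determines the complexity up to an absolute constant for every sample. We have not optimized the constants.

Linearity of the first layer plays no role in the argument. Corollary 4.3 shows that closing an *arbitrary* class under absolutely convex combinations and the ReLU multiplies its Rademacher complexity by at most an absolute constant.

**2. Preliminaries.** We identify a function with its vector of values on the sample. Real functions act on vectors coordinatewise, $\mathbf 1$ is the vector of ones and $\bar f=n^{-1}\sum_if_i$. The convex and absolutely convex hulls are denoted by $\operatorname{conv}$ and $\operatorname{absconv}$, and $B_2^n$ is the Euclidean unit ball. For a nonempty bounded set $T\subset\mathbb R^n$, put

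$$R(T)=\mathbb E\sup_{t\in T}|\langle\varepsilon,t\rangle|.$$

We need the contraction principle [9] in a form with offsets and no absolute values, as in [12].

LEMMA 2.1. *Let $\mathcal C\subset\mathbb R^n\times[0,\infty)$ be nonempty, with bounded projection on $\mathbb R^n$. If $\varphi_1,\dots,\varphi_n$ are 1-Lipschitz, then*

$$\mathbb E\sup_{(f,p)\in\mathcal C}\Big(\sum_i\varepsilon_i\varphi_i(f_i)-p\Big)\le\mathbb E\sup_{(f,p)\in\mathcal C}\big(\langle\varepsilon,f\rangle-p\big).$$

DEFINITION 2.2. Fix $\rho>0$. A *priced class* is a nonempty set $\mathcal C\subset\rho B_2^n\times[0,\infty)$ such that $(f,p)\in\mathcal C$ and $q\ge p$ imply $(f,q)\in\mathcal C$. We write

$$Z_{\mathcal C}(\varepsilon)=\sup_{(f,p)\in\mathcal C}\big(\langle\varepsilon,f\rangle-p\big),\qquad w(\mathcal C)=\mathbb EZ_{\mathcal C}.$$

Neither quantity changes when $\mathcal C$ is replaced by its convex hull. Penalized suprema also appear, with a quadratic penalty, in the offset complexities of [10].

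LEMMA 2.3. *If $\mathcal C$ and $\mathcal D$ are priced classes, then:*

(a) $\operatorname{Var}Z_{\mathcal C}\le2\rho^2$;

(b) $w(\mathcal C\cup\mathcal D)\le\max\{w(\mathcal C),w(\mathcal D)\}+3\rho/2$;

(c) *if $\Pr(Z_{\mathcal C}\le s)\ge1/2$, then $w(\mathcal C)\le s+2\rho$.*

Both lemmas are standard, and they are proved in the Appendix. Lemma 2.3 applies to ordinary suprema over subsets of $\rho B_2^n$, by allowing every nonnegative price. We also use the fact that for vectors $v_i$ in a Euclidean space,

$$(2.1)\qquad \frac1{\sqrt3}\Big(\sum_i\|v_i\|_2^2\Big)^{1/2}\le\mathbb E\Big\|\sum_i\varepsilon_iv_i\Big\|_2\le\Big(\sum_i\|v_i\|_2^2\Big)^{1/2}.$$

This follows from Hölder's inequality and a computation of the second and fourth moments.

2.1. *From priced classes to uniform bounds.* Consider a class that evolves by small steps, and into which a fixed base class is inserted at regular intervals. The next theorem shows that the insertions have no cumulative cost.

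THEOREM 2.4. *Let $M$ be a positive integer, set $\delta=1/M$, and let $\mathcal B$ be a priced class with $w(\mathcal B)\le-4\rho$. Let $(\mathcal C_j)_{j\ge0}$ and $(\mathcal D_j)_{j\ge1}$ be priced classes such that $\mathcal C_0=\operatorname{conv}\mathcal B$ and, for $j\ge1$,*

$$(2.2)\qquad \mathcal C_j=\begin{cases}\operatorname{conv}(\mathcal D_j\cup\mathcal B),&\text{if } M\text{ divides }j,\\ \operatorname{conv}\mathcal D_j,&\text{otherwise.}\end{cases}$$

*Assume that for every $j\ge0$,*

$$(2.3)\qquad w(\mathcal D_{j+1})\le(1+\delta)w(\mathcal C_j)+\delta\rho.$$

*Let $\mathcal G$ be the set of pairs that belong to $\mathcal C_j$ for all sufficiently large $j$. Then, with probability at least $3/4$,*

$$(2.4)\qquad \langle\varepsilon,f\rangle\le p\quad\text{for every }(f,p)\in\mathcal G.$$

PROOF. We claim that $w(\mathcal C_j)\le-5\rho/2$ whenever $M$ divides $j$. This holds for $j=0$. Suppose that it holds for some multiple $j$ of $M$. By (2.3), an upper bound on $w+\rho$ is multiplied by $1+\delta$ at each of the next $M$ steps. Since $(1+\delta)^M\ge2$,

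$$w(\mathcal D_{j+M})+\rho\le(1+\delta)^M\big(w(\mathcal C_j)+\rho\big)\le-3\rho.$$

Lemma 2.3(b) now gives $w(\mathcal C_{j+M})\le-4\rho+3\rho/2$, which proves the claim.

By Lemma 2.3(a) and Cantelli's inequality, for these values of $j$,

$$\Pr(Z_{\mathcal C_j}>0)\le\frac{2}{2+25/4}<\frac14.$$

Let $E_k$ be the event that $\langle\varepsilon,f\rangle>p$ for some $(f,p)\in\bigcap_{j\ge kM}\mathcal C_j$. These events increase with $k$, and each has probability at most $1/4$. Their union is the event that (2.4) fails. $\square$

Note that $\mathcal G$ is convex and is stable under increasing the price.

**3. Networks as hulls.** We next describe networks in a way that makes no reference to an architecture.

DEFINITION 3.1. For a nonempty bounded $T\subset\mathbb R^n$, let $K(T)$ be the smallest absolutely convex set that contains $T$ and is stable under $f\mapsto f_+$. Let $N(T)$ be the smallest closed set that has these properties and is also stable under adding multiples of $\mathbf 1$.

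LEMMA 3.2. *If $\sigma$ is admissible, $m>0$ and $f\in mN(T)$, then $\sigma(f)\in mN(T)$.*

PROOF. The set $mN(T)$ has the same stability properties as $N(T)$. Since $\max\{f,c\}=c+(f-c)_+$ and $\min\{f,c\}=c-(c-f)_+$, it is stable under the nearest-point projection $\pi_I$ onto any nonempty closed interval $I$.

The derivative $\sigma'$ takes values in $[0,1]$, is nondecreasing before $z_0$ and is nonincreasing after $z_0$. Thus, for $0<s<1$, the set $\{\sigma'>s\}$ agrees up to a null set with a closed interval $I_s$, which may be a single point. By Fubini's theorem,

$$\sigma(z)=\sigma(0)+\int_0^1\big(\pi_{I_s}(z)-\pi_{I_s}(0)\big)\,ds.$$

The claim follows because $mN(T)$ is closed and convex. $\square$

Consider a network on any finite directed acyclic graph, with inputs that belong to $T$. Every other vertex $v$ computes $f_v=\sigma_v(\sum_uw_{vu}f_u)$, where $\sigma_v$ may be the identity. Set $m(v)=1$ for the inputs, and $m(v)=\sum_u|w_{vu}|m(u)$ otherwise.

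LEMMA 3.3. *If every $\sigma_v$ is the ReLU or the identity, then $f_v\in m(v)K(T)$. If every $\sigma_v$ is admissible, then $f_v\in m(v)N(T)+\mathbb R\mathbf 1$.*

PROOF. Use induction along the graph. Absolute convexity places $\sum_uw_{vu}f_u$ in the required set. That set is stable under $\sigma_v$, by definition in the first case and by Lemma 3.2 in the second. If $m(v)=0$, then $f_v$ is zero or constant, respectively. $\square$

There are two ways of applying this to (1.1). If the inputs are the coordinate functions, then $m$ at the output is the path norm. Alternatively, take as inputs the functions $\langle u_k,\cdot\rangle$, where the $u_k$ are the nonzero rows of $W_1$, normalized in $\ell_2$. The vectors $m_l$ of values of $m$ on the successive layers then satisfy $\|m_1\|_2=\|W_1\|_F$ and $m_l=|W_l|m_{l-1}$. Hence

$$(3.1)\qquad m(\text{output})\le\prod_l\|W_l\|_F.$$

For ReLU networks, homogeneity gives the same inequality with inputs $\langle u_k,\cdot\rangle_+$.

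**4. Removing the depth.** We begin with the ReLU hull of a set of nonnegative vectors.

THEOREM 4.1. *Let $T\subset\rho B_2^n$ consist of nonnegative vectors and contain $0$. Then*

$$R(K(T))\le\omega+22\rho,\qquad\text{where }\ \omega=\mathbb E\sup_{t\in T}\langle\varepsilon,t\rangle.$$

For comparison, the layer-by-layer argument of [7] gives $\omega+O(\rho\sqrt d)$ for the part of $K(T)$ that is generated in $d$ layers.

Fix $M$ and $\delta=1/M$, and put $a=7e\rho$. The base class is

$$\mathcal B=\{(t,p):t\in T,\ p\ge\omega+7\rho\}\cup\{(0,p):p\ge7\rho\}.$$

Both parts have $w=-7\rho$, so $w(\mathcal B)\le-4\rho$ by Lemma 2.3(b). Starting from $\mathcal C_0=\operatorname{conv}\mathcal B$, define $\mathcal C_j$ by (2.2), where

$$(4.1)\qquad \mathcal D_{j+1}=\big\{\big((f-\delta g)_+,\ p+\delta q\big):(f,p),(g,q)\in\mathcal C_j\big\}.$$

If $f,g\ge0$, then $0\le(f-\delta g)_+\le f$. Therefore all the vectors in these classes are nonnegative and remain in $\rho B_2^n$.

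Because $\delta$ is fixed in advance, the minus sign in (4.1) does not lead to a union. Indeed, by Lemma 2.1,

$$w(\mathcal D_{j+1})\le\mathbb EZ_{\mathcal C_j}(\varepsilon)+\delta\,\mathbb EZ_{\mathcal C_j}(-\varepsilon)=(1+\delta)w(\mathcal C_j).$$

Thus Theorem 2.4 applies. It remains to show that $\mathcal G$ contains a rescaled copy of every neuron, at the right price. We say that $f$ *has price $p$ at scale $b>0$* if $(f/b,p/b)\in\mathcal G$. On the event (2.4), this implies $\langle\varepsilon,f\rangle\le p$, whatever the scale.

LEMMA 4.2. *At scale $1$, the zero vector has price $a$ and every $t\in T$ has price $\omega+a$. If $f$ has price $p$ at scale $b$ and $g$ has price $q$ at scale $c$, then:*

(a) *$\lambda f$ has price $\lambda p$ at scale $\lambda b$, for every $\lambda>0$;*

(b) *$f+g$ has price $p+q$ at scale $b+c$;*

(c) *$(f-g)_+$ has price $p+q+a\delta b$ at scale $b$.*

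PROOF. Let $j=kM+i$ with $0\le i<M$. Then $\mathcal C_j$ contains

$$\big(0,\ 7\rho(1+\delta)^i\big)\quad\text{and}\quad\big(t,\ \omega+7\rho(1+\delta)^i\big).$$

For $i=0$ this holds because $\mathcal B\subset\mathcal C_{kM}$. The inductive step is (4.1), with the first of these pairs in the role of $(g,q)$. Since $(1+\delta)^i\le e$, the first assertion follows.

Part (a) is immediate and (b) is the convexity of $\mathcal G$.

For (c), let $k=\lceil c/(\delta b)\rceil$, so that $0\le k\delta b-c<\delta b$. By adding to $g$ the zero vector at scale $k\delta b-c$, if that number is positive, we see that $g$ has price $q'=q+a\delta b$ at scale $k\delta b$.

The set $\mathcal G$ is stable under the operation in (4.1): if two pairs lie in every $\mathcal C_j$ with $j\ge j_0$, the result lies in every $\mathcal C_j$ with $j>j_0$. Start from $(f/b,p/b)$ and apply the operation $k$ times, always with the second pair equal to $(g/(k\delta b),q'/(k\delta b))$. Each application subtracts $g/(kb)$, takes the positive part and adds $q'/(kb)$ to the price. Since

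$$\big((x-y)_+-z\big)_+=(x-y-z)_+\qquad\text{for }z\ge0,$$

the result is $\big((f-g)_+/b,\ (p+q')/b\big)$. $\square$

PROOF OF THEOREM 4.1. Let $A_0=\operatorname{conv}T$ and

$$A_{l+1}=\operatorname{conv}\{h_+:h\in\operatorname{absconv}A_l\}.$$

These sets increase, contain $0$ and consist of nonnegative vectors in $\rho B_2^n$. Moreover, $K(T)=\bigcup_l\operatorname{absconv}A_l$.

We claim that every element of $A_l$ has price $p_l=\omega+a(1+l\delta)$ at some scale $b\le1$. By Lemma 4.2(a) and (b), this property is preserved by convex combinations, so it holds for $l=0$.

Assume that it holds for $l$. Any $h\in\operatorname{absconv}A_l$ has the form $\lambda f-(1-\lambda)g$, with $f,g\in A_l$ and $0\le\lambda\le1$. If $\lambda$ is $0$ or $1$, then $h_+\in A_l$. Otherwise, Lemma 4.2(a) and (c) show that $h_+$ has price

$$\lambda p_l+(1-\lambda)p_l+a\delta=p_{l+1}$$

at a scale that is at most $1$. The claim follows.

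Given $L\ge1$, choose $M=20L$. Then $p_L=\omega+1.05\cdot7e\rho\le\omega+20\rho$. With probability at least $1/2$, (2.4) holds for both $\varepsilon$ and $-\varepsilon$, and in that case

$$\sup_{f\in\operatorname{absconv}A_L}\langle\varepsilon,f\rangle\le\omega+20\rho.$$

By Lemma 2.3(c), $R(\operatorname{absconv}A_L)\le\omega+22\rho$. This bound does not involve $L$ or $M$, and monotone convergence completes the proof. $\square$

COROLLARY 4.3. *For every nonempty bounded $T\subset\mathbb R^n$,*

$$R(T)\le R(K(T))\le80\,R(T).$$

PROOF. Let $S=\{t_+:t\in T\cup-T\cup\{0\}\}$. Since $t=t_+-(-t)_+$, we have $K(T)\subset2K(S)$. Lemma 2.1 gives $\mathbb E\sup_{s\in S}\langle\varepsilon,s\rangle\le R(T)$, and (2.1) gives $S\subset\sqrt3R(T)B_2^n$. Apply Theorem 4.1 to $S$, and note that $2(1+22\sqrt3)<80$. $\square$

REMARK 4.4. Corollary 4.3 remains true if the signs are replaced by independent, symmetric, integrable variables, such as Gaussians. It suffices to condition on their absolute values, because multiplication by a nonnegative diagonal matrix commutes with the ReLU.

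PROOF OF THEOREM A(i). Let $T=\{(Xu)_+:\|u\|_2\le1\}$. This set lies in the ball of radius $\|X\|_{\rm op}$, and $\omega\le\|X\|_F$ by Lemma 2.1 and (2.1). By Lemma 3.3 and (3.1), every network in $F$ of depth at least two belongs to $BK(T)$.

Networks of depth one can be added without changing the constant. Put $\rho=\|X\|_{\rm op}$. In the proof of Theorem 2.4 the failure probability is at most $8/33$, so the event used in the proof of Theorem 4.1 has probability at least $17/33$. By Lemma 2.3(a) and Chebyshev's inequality, $\|\sum_i\varepsilon_ix_i\|_2>\|X\|_F+20\rho$ with probability at most $1/200$. Since $17/33-1/200>1/2$, Lemma 2.3(c) applies to the union of $\operatorname{absconv}A_L$ and $\{Xu:\|u\|_2\le1\}$, with $s=\|X\|_F+20\rho$. Letting $L\to\infty$ gives the upper bound.

For the lower bound, $F$ contains $B\langle u,\cdot\rangle_+$ for every unit vector $u$. As $z=z_+-(-z)_+$, it follows from (2.1) that $2nR_n(F)\ge B\|X\|_F/\sqrt3$. $\square$

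**5. Removing homogeneity.** To handle biases and all admissible activations, we must bound $N(T)$ modulo constants. Now the scale of a function will be half the length of an interval that contains its values, and the small step will shorten that interval from one side.

THEOREM 5.1. *If $T\subset[-1,1]^n$ is nonempty, then*

$$R\big(\{f-\bar f\mathbf 1:f\in N(T)\}\big)\le R(T)+24\sqrt n.$$

We may assume that $T=-T$. Put $\omega=R(T)$, $\rho=\sqrt n$ and $a=7e\rho$, fix $M$ and $\delta=1/M$, and let

$$\mathcal B=\{(t,p):t\in T,\ p\ge\omega+7\rho\}\cup\{(c\mathbf 1,p):|c|\le1,\ p\ge7\rho\}.$$

Since $\mathbb E|\langle\varepsilon,\mathbf 1\rangle|\le\rho$, Lemma 2.3(b) gives $w(\mathcal B)\le-6\rho+3\rho/2\le-4\rho$. Let $\pi$ be the projection onto $[-1,1]$. Starting from $\mathcal C_0=\operatorname{conv}\mathcal B$, define $\mathcal C_j$ by (2.2), where

$$(5.1)\qquad \mathcal D_{j+1}=\big\{\big(\pi((1+\delta)f+\delta c\mathbf 1),\ (1+\delta)p\big):(f,p)\in\mathcal C_j,\ |c|\le1\big\}.$$

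All the vectors lie in $[-1,1]^n\subset\rho B_2^n$. By Lemma 2.1,

$$w(\mathcal D_{j+1})\le(1+\delta)w(\mathcal C_j)+\delta\,\mathbb E|\langle\varepsilon,\mathbf 1\rangle|,$$

so (2.3) holds and Theorem 2.4 applies. As before, $\mathcal G$ is stable under the operation in (5.1). Because $\pi$ is odd, $\mathcal G$ is also stable under $(f,p)\mapsto(-f,p)$.

Let $I=[m-b,m+b]$ with $b>0$. We say that $f$ *has price $p$ on $I$* if

$$\Big(\frac{f-m\mathbf 1}{b},\ \frac pb\Big)\in\mathcal G.$$

In particular, the coordinates of $f$ then belong to $I$.

LEMMA 5.2. *Every $t\in T$ has price $\omega+a$ on $[-1,1]$. A constant vector has price $a|I|/2$ on any interval $I$ of positive length that contains its value. If $f$ has price $p$ on $I$ and $g$ has price $q$ on $J$, then:*

(a) *$\lambda f+c\mathbf 1$ has price $|\lambda|p$ on $\lambda I+c$, for all $\lambda\ne0$ and $c\in\mathbb R$;*

(b) *$f+g$ has price $p+q$ on $I+J$;*

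(c) *if $I=[\alpha,\beta]$ with $\alpha<0<\beta$, then $f_+$ has price $p+a\delta|I|/2$ on $[0,\beta]$.*

PROOF. Let $j=kM+i$ with $0\le i<M$, and put $\lambda=(1+\delta)^{-i}$. The pair $(\lambda t,\lambda\omega+7\rho)$ belongs to $\operatorname{conv}\mathcal B\subset\mathcal C_{kM}$. Apply (5.1) to it $i$ times with $c=0$. No truncation occurs, and so

$$\big(t,\ \omega+7\rho(1+\delta)^i\big)\in\mathcal C_j.$$

Hence $(t,\omega+a)\in\mathcal G$. Starting instead from $(\lambda c\mathbf 1,7\rho)$ shows that $(c\mathbf 1,a)\in\mathcal G$ for $|c|\le1$. This proves the first two assertions.

Parts (a) and (b) follow from the symmetry and the convexity of $\mathcal G$.

For (c), we first identify the effect of one step. Suppose that $h$ has price $r$ on $[\beta-2b,\beta]$, and let $u=\mathbf 1+(h-\beta\mathbf 1)/b$ be its normalization. Put $b'=b/(1+\delta)$ and $h'=\max\{h,\beta-2b'\}$. Since $u\le1$,

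$$\mathbf 1+\frac{h'-\beta\mathbf 1}{b'}=\max\{(1+\delta)u-\delta\mathbf 1,\,-1\}=\pi\big((1+\delta)u-\delta\mathbf 1\big).$$

Also, $r/b'=(1+\delta)r/b$. By (5.1) with $c=-1$, the vector $h'$ has the same price $r$ on $[\beta-2b',\beta]$.

Now let $k$ be the least integer with $\beta(1+\delta)^k\ge|I|$, and put $s=\beta(1+\delta)^k-|I|$. Then $k\ge1$ and $0\le s<\delta|I|$. If $s>0$, add to $f$ the zero vector on $[-s,0]$. Thus $f$ has price $p+a\delta|I|/2$ on the interval of length $\beta(1+\delta)^k$ whose right endpoint is $\beta$. After $k$ of the steps just described, the interval is $[0,\beta]$ and the vector is $f_+$. $\square$

PROOF OF THEOREM 5.1. Let $N_0=T$, and let $N_{l+1}$ consist of all vectors $h$ and $h_+$ with $h\in\operatorname{absconv}N_l+\mathbb R\mathbf 1$. These sets increase, and the closure of their union is $N(T)$.

We claim that every element of $N_l$ has price $p_l=\omega+a(1+l\delta)$ on some interval of length at most $2$. This holds for $l=0$, and it holds for constant vectors at every level. If it holds for $N_l$, then by Lemma 5.2(a) and (b), every $h\in\operatorname{absconv}N_l+\mathbb R\mathbf 1$ has price $p_l$ on such an interval. If $0$ is not an interior point of that interval, then $h_+$ equals $h$ or $0$. Otherwise, Lemma 5.2(c) gives $h_+$ the price $p_l+a\delta$ on a shorter interval. This proves the claim.

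Given $L\ge1$, take $M=20L$, so that $p_L\le\omega+20\rho$. By Theorem 2.4 and Chebyshev's inequality, with probability at least $1/2$ both (2.4) and $|\langle\varepsilon,\mathbf 1\rangle|\le2\rho$ hold.

Let $f\in N_L\cup-N_L$, and let $m$ be the midpoint of its interval. Then $|\bar f-m|\le1$, so on this event

$$\langle\varepsilon,f-\bar f\mathbf 1\rangle\le\langle\varepsilon,f-m\mathbf 1\rangle+2\rho\le\omega+22\rho.$$

Moreover, $\|f-\bar f\mathbf 1\|_2\le\|f-m\mathbf 1\|_2\le\rho$. Lemma 2.3(c) bounds the expected supremum by $\omega+24\rho$. Let $L\to\infty$ and pass to the closure. $\square$

PROOF OF THEOREM A(ii) AND (iii). For (ii), take $T=\{Xu:\|u\|_2\le1\}$, so that $R(T)\le\sqrt n$ by (2.1). For (iii), let $T$ consist of the columns of $X$. Then $R(T)\le\sqrt{2n\log(2D)}$ by the sub-Gaussian maximal inequality [4].

In both cases $T\subset[-1,1]^n$, and every network $f$ under consideration belongs to $BN(T)$ by Lemma 3.3 and the discussion after it. Furthermore, $f$ is $B$-Lipschitz, for the $\ell_2$ norm in (ii) and for the $\ell_\infty$ norm in (iii). Hence $|\bar f-f(0)|\le B$. By Theorem 5.1,

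$$nR_n(F)\le B\big(R(T)+24\sqrt n\big)+B\,\mathbb E|\langle\varepsilon,\mathbf 1\rangle|\le B\big(R(T)+25\sqrt n\big).\qquad\square$$

Since Lemma 3.3 holds on any acyclic graph, part (iii) also covers networks with skip connections.

We finish with the consequence for regularized learning: one can select among all architectures without penalizing their size. Let $\mathcal F$ be the set of $[-1,1]$-valued functions on the Euclidean unit ball of $\mathbb R^D$ that equal, up to an additive constant, a network (1.1) with admissible activations. Let $\|f\|$ be the infimum of $\prod_l\|W_l\|_F$ over all such representations. Since $\pi$ is admissible, any network can be truncated to $[-1,1]$ without increasing this quantity.

Let $P$ be a distribution of pairs $(x,y)$ with $\|x\|_2\le1$ and $|y|\le1$. Let $P_n$ be the empirical measure of $n$ independent observations, and set $\ell_f(x,y)=(f(x)-y)^2$.

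COROLLARY 5.3. *There is an absolute constant $\kappa$ such that for every $u>0$, with probability at least $1-e^{-u}$, any minimizer $\hat f$ of $P_n\ell_f+\kappa\|f\|/\sqrt n$ over $\mathcal F$ satisfies*

$$P\ell_{\hat f}\le\inf_{f\in\mathcal F}\Big(P\ell_f+2\kappa\,\frac{1+\|f\|+\sqrt u}{\sqrt n}\Big).$$

PROOF. For $r\ge1$, let $\mathcal F_r=\{f\in\mathcal F:\|f\|\le r\}$. By Theorem A(ii) and the bound $|f(0)|\le1$, we have $R_n(\mathcal F_r)\le27r/\sqrt n$.

The loss takes values in $[0,4]$ and is 4-Lipschitz in the prediction. Symmetrization, Lemma 2.1 and the bounded differences inequality [4] show that, with probability at least $1-2e^{-v}$,

$$\sup_{f\in\mathcal F_r}|P\ell_f-P_n\ell_f|\le\frac{216r+\sqrt{8v}}{\sqrt n}.$$

Take a union bound over $r=2^j$ and $v=u+j+2$, $j\ge0$. For each $f$, use the least $j$ with $\|f\|\le2^j$. It follows that for a suitable $\kappa$, with probability at least $1-e^{-u}$,

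$$|P\ell_f-P_n\ell_f|\le\kappa\,\frac{1+\|f\|+\sqrt u}{\sqrt n}\qquad\text{for all }f\in\mathcal F.$$

Apply this to $\hat f$ and to $f$, and use the minimality of $\hat f$. $\square$

## APPENDIX: PROOFS

PROOF OF LEMMA 2.1. We remove the functions $\varphi_i$ one at a time. Condition on all signs except $\varepsilon_i$. For $\theta=(f,p)$, let $U_\theta$ be the sum of the terms that do not involve $\varepsilon_i$, including $-p$. Writing $\theta'=(f',p')$, twice the conditional expectation equals

$$\sup_{\theta,\theta'}\big(U_\theta+U_{\theta'}+\varphi_i(f_i)-\varphi_i(f'_i)\big)\le\sup_{\theta,\theta'}\big(U_\theta+U_{\theta'}+|f_i-f'_i|\big).$$

The absolute value can be dropped, because $\theta$ and $\theta'$ may be exchanged. What remains is twice the conditional expectation with $\varphi_i$ replaced by the identity. $\square$

PROOF OF LEMMA 2.3. Since $\varepsilon$ takes finitely many values, it suffices to prove (a) for a supremum $Z$ over finitely many pairs. Let $(f^*,p^*)$ attain it, and let $Z^{(i)}$ be the supremum after $\varepsilon_i$ is replaced by an independent copy $\varepsilon_i'$. Then $(Z-Z^{(i)})_+\le|\varepsilon_i-\varepsilon_i'|\,|f_i^*|$ and $\mathbb E((\varepsilon_i-\varepsilon_i')^2\mid\varepsilon)=2$. By the Efron–Stein inequality [4],

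$$\operatorname{Var}Z\le\sum_i\mathbb E(Z-Z^{(i)})_+^2\le2\,\mathbb E\|f^*\|_2^2\le2\rho^2.$$

For (b), let $U=Z_{\mathcal C}-w(\mathcal C)$ and $V=Z_{\mathcal D}-w(\mathcal D)$. Then

$$w(\mathcal C\cup\mathcal D)-\max\{w(\mathcal C),w(\mathcal D)\}\le\mathbb E\max\{U,V\}=\tfrac12\mathbb E|U-V|\le\sqrt2\rho.$$

For (c), if $w(\mathcal C)>s$, then $\frac12(w(\mathcal C)-s)^2\le\operatorname{Var}Z_{\mathcal C}\le2\rho^2$. $\square$
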